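# An elementary proof of Fox's curvature estimates for trace-free Codazzi tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox proved a Calabi–Cheng–Yau bound and a Simons inequality for a Riemannian metric coupled to a trace-free Codazzi tensor of arbitrary rank. We prove both using one commutation of derivatives, the Cauchy–Schwarz and triangle inequalities, and one cutoff argument. The only comparison theorem used is Bishop's volume bound. As by-products, we prove the Ricci curvature bound that Fox left open and find the optimal algebraic constant in his Simons inequality.

## 1. The theorems

Let $(M,h)$ be a connected Riemannian manifold of dimension $n\ge3$, with Levi-Civita connection $D$ and scalar curvature $S$. We use orthonormal frames, sum over repeated indices, and define norms by full contraction. Our conventions are
$$
[D_i,D_j]\alpha_p=R_{ijpq}\alpha_q,\qquad \operatorname{Ric}_{ij}=R_{ipjp},\qquad \Delta=D_pD_p .
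$$

Let $\omega$ be a smooth trace-free symmetric $k$-tensor, $k\ge2$. Assume it is *Codazzi*, meaning that $D\omega$ is totally symmetric. With $A$ denoting a string of $k-2$ indices, put
$$
u=|\omega|^2,\qquad \rho_{ij}=\omega_{ipA}\omega_{jpA},
$$
$$
Q_{ijpq}=\omega_{iqA}\omega_{jpA}-\omega_{ipA}\omega_{jqA},\qquad
G_{ijpq}=\delta_{ip}\delta_{jq}-\delta_{iq}\delta_{jp}.
$$
We assume throughout that, for a constant $c$ and a function $\kappa$,
$$
R=\frac{\kappa}{n(n-1)}\,G+c\,Q. \tag{1}
$$
These are the *coupled projectively flat equations* (TFC1) of [Fox]. His curvature tensor is our $-R$, and his Kulkarni–Nomizu square of $\omega$ is our $-Q$. Finally, put
$$
\mu=\frac{n+k-2}{n(n-1)},\qquad P=|\rho|^2+\frac{k-1}{2}|Q|^2,
$$
and let $\Lambda_{n,k}$ be the maximum of $P$ over trace-free symmetric $k$-tensors of unit norm on $\mathbb R^n$.

The main theorem of [Fox] and its companion for $c<0$ are as follows.

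**Theorem 1** ([Fox, Theorem 5.3]). *Suppose $h$ is complete and $c>0$. Then $\kappa$ is constant, and:*

1. *If $\kappa\ge0$, then $\omega=0$ and $h$ has constant sectional curvature.*
2. *If $\kappa<0$, then $|\omega|^2\le-\kappa/c$, so $S\le0$.*
3. *If $\kappa<0$ and $k=2$, then $|\omega|^2\le-\frac{\kappa}{c(n-1)}$, so $S\le\frac{n-2}{n-1}\kappa$.*

**Theorem 2** ([Fox, Theorem 5.5 and Corollary 5.6]). *Suppose $M$ is compact and $c<0$. Then $\kappa$ is constant, and*
$$
\int_M|\omega|^2\left(\mu\kappa+cL|\omega|^2\right)\le0
$$
*for $L=\Lambda_{n,k}$. The same holds with $L=1$ if $k=2$, with $L=2-\frac1n$ if $k=3$, and with $L=1+\frac{(2n+1)(k-1)}{n}$ if $k>3$.*

### Previous proofs

For $k=2,3$ these results go back to Simons [Si], Calabi [Ca], Chen–Ogiue [CO] and Ishihara [Is]. Opozda [Op] treats $k=3$ intrinsically, using Simons' formula and Yau's maximum principle. Tamburelli [Tam] recently reproved Calabi's bound for cocompact affine spheres, where a maximum is attained.

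For general $k$, the only proof I know is Fox's. It derives Weitzenböck formulas from the decomposition of $D\omega$ into three generalized gradients, proves a refined Kato inequality, and bounds $P$ below using the Weyl decomposition. It then applies a theorem of Cheng and Yau [CY] to a fractional power of $|\omega|$. The constants in Theorem 2 come from separate arguments for $k=2$, $k=3$ and $k>3$.

One can shorten that proof by applying the Cheng–Yau theorem directly to $|\omega|^2$, as is customary in low rank. The analytic difficulty then remains inside the cited theorem. Its usual proof requires a maximum principle at infinity, with Laplacian comparison and a barrier argument at the cut locus.

### What is new

Section 2 proves both theorems in full, including the analytic step, and uses no lemma of [Fox].

| Ingredient of the earlier proof | Replacement |
|---|---|
| Generalized gradients and their Weitzenböck formulas | One use of the Ricci identity |
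| Refined Kato inequality | Not needed |
| Weyl decomposition | Cauchy–Schwarz |
| Three upper bounds for $P$, one using the Chern–do Carmo–Kobayashi inequality | One triangle inequality for all $k$ |
| Cheng–Yau theorem | One integration by parts and Bishop's volume bound |

The triangle inequality is applied after slicing $\omega$ into symmetric matrices. It gives $L=k-1-\frac{k-2}{n}$ for every $k$. This equals Fox's constant for $k=2,3$ and is less than half of it for $k>3$.

Two of the ideas are borrowed. The commutation is the classical one of Simons and Calabi. Replacing the maximum principle by volume growth, and testing against a power that grows with the radius, follows the approach of Takegoshi [Tak] and Pigola–Rigoli–Setti [PRS]. The statement of Lemma 3 below is known from these works and [CY]. The point is that the case needed here has a very short proof.

Section 3 is not needed for Theorems 1 and 2. It strengthens $S\le0$ to $\operatorname{Ric}\le0$ in every rank, and shows that $\Lambda_{n,k}=k/2$.

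## 2. Proof of Theorems 1 and 2

### Step 1. The differential identity

Since $\omega$ is trace-free and Codazzi, it is divergence-free: $D_p\omega_{pjA}=D_j\omega_{ppA}=0$. Also $Q_{ipjp}=\rho_{ij}$, so tracing (1) gives
$$
\operatorname{Ric}=\frac\kappa n\,h+c\rho,\qquad S=\kappa+cu. \tag{2}
$$
We have $D_i\rho_{ij}=\omega_{ipA}D_j\omega_{ipA}=\frac12D_ju$. The contracted Bianchi identity $D_i\operatorname{Ric}_{ij}=\frac12D_jS$ therefore reduces to $\frac1n\,d\kappa=\frac12\,d\kappa$. Hence $\kappa$ is constant.

The Codazzi equation and the vanishing divergence give
$$
\Delta\omega_{ijA}=D_pD_i\omega_{pjA}=[D_p,D_i]\,\omega_{pjA}.
$$
Expand the commutator, one term for each slot of $\omega$, and contract with $\omega_{ijA}$. The first slot contributes $R_{pipq}\omega_{qjA}\omega_{ijA}=\operatorname{Ric}_{iq}\rho_{iq}$. Each of the other $k-1$ slots contributes
$$
R_{pijq}\,\omega_{pqA}\omega_{ijA}=\tfrac12R_{pijq}Q_{pijq},
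$$
because $R_{pijq}$ is skew in $j,q$. Thus
$$
\omega_{ijA}\,\Delta\omega_{ijA}=\operatorname{Ric}_{iq}\rho_{iq}+\frac{k-1}{2}R_{pijq}Q_{pijq}. \tag{3}
$$
Substituting (1) and (2), and using $\langle h,\rho\rangle=u$ and $\langle G,Q\rangle=2u$, we obtain
$$
\tfrac12\Delta u=|D\omega|^2+\mu\kappa u+cP. \tag{4}
$$

### Step 2. Bounds for $P$

Since $|h|^2=n$ and $|G|^2=2n(n-1)$, Cauchy–Schwarz applied to the same two inner products gives
$$
|\rho|^2\ge\frac{u^2}{n},\qquad |Q|^2\ge\frac{2u^2}{n(n-1)},\qquad\text{hence}\qquad P\ge\mu u^2. \tag{5}
$$

For the upper bound, regard $\Phi(\omega)=(\rho,\,Q/\sqrt2)$ as a single Euclidean vector. For a symmetric matrix $B$ with eigenvalues $b_i$, computing in an eigenbasis gives
$$
|\Phi(B)|^2=\sum_i b_i^4+\sum_{i\ne j}b_i^2b_j^2=|B|^4 .
$$
In particular,
$$
P=u^2\qquad\text{if }k=2. \tag{6}
$$
For general $k$, slice $\omega$ into the symmetric matrices $B^A=(\omega_{ijA})_{i,j}$. The definitions of $\rho$ and $Q$ say that $\Phi(\omega)=\sum_A\Phi(B^A)$. By the triangle inequality,
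$$
|\Phi(\omega)|\le\sum_A|B^A|^2=u. \tag{7}
$$
Consequently
$$
P=(k-1)|\Phi(\omega)|^2-(k-2)|\rho|^2\le\Big(k-1-\frac{k-2}{n}\Big)u^2. \tag{8}
$$

### Step 3. The analytic step

Bishop's theorem [BC] says that in a complete $n$-manifold with $\operatorname{Ric}\ge-(n-1)Kh$, $K>0$, a ball has volume at most that of a ball of the same radius in hyperbolic space of curvature $-K$. We need only the consequence that $\operatorname{vol}(B_r)\le e^{Cr}$ for all $r\ge1$ and some constant $C$.

**Lemma 3.** *Let $M$ be complete with Ricci curvature bounded below, and let $b>0$. If a smooth function $v$ satisfies $\Delta v\ge bv^2$ wherever $v>0$, then $v\le0$ everywhere.*

*Proof.* Suppose $v(o)>0$. For $r\ge4$ let $B_r$ be the ball of radius $r$ about $o$, and put
$$
w=\max(v,0),\qquad \phi=\max\big(1-d(o,\cdot)/r,\,0\big),\qquad F=w\phi^2 .
$$
The cutoff $\phi$ is Lipschitz and compactly supported, with $|D\phi|\le1/r$ almost everywhere. We use the radius $r$ also as an exponent. Multiply the hypothesis by $w^{r-2}\phi^{2r}$, integrate by parts, and complete the square:
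$$
\begin{aligned}
b\int F^r&\le\int w^{r-2}\phi^{2r}\Delta v\\
&=-\int w^{r-3}\phi^{2r-2}\Big((r-2)|\phi Dv|^2+2r\langle\phi Dv,\,wD\phi\rangle\Big)\\
&\le\frac{r^2}{r-2}\int w^{r-1}\phi^{2r-2}|D\phi|^2
\ \le\ \frac1{r-2}\int F^{r-1}.
\end{aligned}
$$
By Hölder's inequality, $\int F^{r-1}\le\|F\|_{L^r}^{r-1}\operatorname{vol}(B_r)^{1/r}$. Hence
$$
\|F\|_{L^r}\le\frac{e^C}{b(r-2)}\longrightarrow0\qquad(r\to\infty).
$$
On the other hand, $F(o)=v(o)$ and $F$ is nondecreasing in $r$. So $F\ge v(o)/2$ on a bounded neighbourhood $U$ of $o$ that does not depend on $r$. Then $\|F\|_{L^r}\ge\frac12v(o)\operatorname{vol}(U)^{1/r}\to\frac12v(o)>0$, a contradiction. ∎

### Step 4. Conclusion

*Proof of Theorem 1.* Since $c>0$ and $\rho\ge0$, equation (2) gives $\operatorname{Ric}\ge\frac\kappa nh$. Let $\lambda>0$ be any constant with $P\ge\lambda u^2$, and put
$$
u_0=\max\Big(0,-\frac{\mu\kappa}{c\lambda}\Big),\qquad v=u-u_0 .
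$$
Wherever $v>0$, equation (4) gives
$$
\tfrac12\Delta v\ge u(\mu\kappa+c\lambda u)\ge c\lambda\,uv\ge c\lambda v^2 .
$$
By Lemma 3, $u\le u_0$.

By (5) we may always take $\lambda=\mu$. This gives $u=0$ if $\kappa\ge0$, and $u\le-\kappa/c$ if $\kappa<0$. If $k=2$, then $\mu=\frac1{n-1}$ and (6) allows $\lambda=1$. This gives $u\le-\frac{\kappa}{c(n-1)}$ if $\kappa<0$. The curvature statements follow from (1) and (2). ∎

*Proof of Theorem 2.* If $P\le Lu^2$, then $cP\ge cLu^2$, and integrating (4) gives
$$
\int_M u(\mu\kappa+cLu)\le-\int_M|D\omega|^2\le0 .
$$
This applies to $L=\Lambda_{n,k}$ by definition. By (8) it also applies to every $L\ge k-1-\frac{k-2}n$, which includes all three listed constants. Orientability is not needed. ∎

## 3. Two by-products

### Nonpositive Ricci curvature in every rank

Calabi [Ca] proved that complete hyperbolic affine spheres, which have $k=3$, have nonpositive Ricci curvature. Fox [Fox, Remark 5.4] leaves the extension to $k>3$ open. It follows by not summing over $i$ in (3).

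**Theorem 4.** *If $h$ is complete, $c>0$ and $\kappa\le0$, then $\operatorname{Ric}\le0$, for every $k\ge2$.*

*Proof.* The derivation of (3) is valid for each fixed $i$. Take $i=1$, where $e_1$ is an arbitrary unit vector. We have
$$
G_{p1jq}Q_{p1jq}=2\rho_{11},\qquad G_{p1jq}G_{p1jq}=2(n-1),
$$
so $Q_{p1jq}Q_{p1jq}\ge2\rho_{11}^2/(n-1)$. Also $\rho_{1q}\rho_{1q}\ge\rho_{11}^2$. Substituting (1) and (2) into (3) therefore gives
$$
\tfrac12(\Delta\rho)_{11}\ge\omega_{1jA}\Delta\omega_{1jA}
\ge\mu\kappa\rho_{11}+n\mu c\,\rho_{11}^2
=n\mu\,\rho_{11}\operatorname{Ric}_{11}.
$$
For a unit vector $X$ write $f=\operatorname{Ric}(X,X)$. Put $b=2n\mu$ and $\sigma=-\kappa/n\ge0$. By (2), the last inequality becomes
$$
(\Delta\operatorname{Ric})(X,X)\ge b\,(f^2+\sigma f). \tag{9}
$$

We apply Lemma 3 to a smooth approximation of the largest eigenvalue of $\operatorname{Ric}$. Let $dX$ be the uniform probability measure on the unit sphere of $T_xM$. For $m>0$ define a smooth function and a probability measure by
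$$
v(x)=\frac1m\log\int e^{mf}\,dX,\qquad d\nu=e^{m(f-v)}\,dX .
$$
Let $\bar f=\int f\,d\nu$. Integrating $te^t\ge e^t-1$ against $dX$, with $t=m(f-v)$, shows that $\bar f\ge v$.

Differentiate $v$ twice along geodesics through $x$, identifying the unit spheres by parallel transport. This gives
$$
\Delta v=\int(\Delta\operatorname{Ric})(X,X)\,d\nu+m\sum_p\operatorname{Var}_\nu\big[(D_p\operatorname{Ric})(X,X)\big].
$$
The variances are nonnegative. By (9) and Jensen's inequality, wherever $v>0$ we have
$$
\Delta v\ge b(\bar f^{\,2}+\sigma\bar f)\ge bv^2 .
$$
Lemma 3 gives $v\le0$. As $m\to\infty$, $v(x)$ tends to $\max_{|X|=1}\operatorname{Ric}_x(X,X)$. ∎

### The optimal constant

Fox [Fox, §5.2] raises the problem of determining $\Lambda_{n,k}$. The upper bound $3/2$ for $k=3$ is known (see [LL], [Op]). Slicing gives the answer in every rank. Here, and only here, we use the DDVV inequality of Ge–Tang [GT] and Lu [Lu]: real symmetric matrices $C_1,\dots,C_m$ of the same size satisfy
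$$
\sum_{i,j}\big|[C_i,C_j]\big|^2\le\Big(\sum_i|C_i|^2\Big)^2 .
$$

**Theorem 5.** *For all $k\ge2$, $\Lambda_{n,k}=k/2$. In particular, Theorem 2 holds with $L=k/2$.*

*Proof.* For a symmetric $3$-tensor $C$, put $(C_i)_{pq}=C_{ipq}$. Then $Q(C)_{ijpq}=[C_j,C_i]_{pq}$, so the DDVV inequality says that $|Q(C)|\le|C|^2$.

For $k\ge3$, slice $\omega$ into symmetric $3$-tensors $C^E$ by fixing its last $k-3$ indices $E$. Then $Q=\sum_EQ(C^E)$, so $|Q|\le\sum_E|C^E|^2=u$. Together with (7), this gives
$$
P=|\Phi(\omega)|^2+\frac{k-2}{2}|Q|^2\le\frac k2\,u^2 .
$$
For $k=2$ the same bound follows from (6).

Conversely, take the trace-free tensor corresponding to the harmonic polynomial $\operatorname{Re}(x_1+\sqrt{-1}\,x_2)^k$. It has the same $P$ and $u$ on $\mathbb R^n$ as on $\mathbb R^2$. The algebraic inequality (5) also holds in dimension $2$, where it reads $P\ge\frac k2u^2$. ∎

## References

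[BC] R. L. Bishop and R. J. Crittenden, *Geometry of Manifolds*, Academic Press, 1964, Chapter 11.

[Ca] E. Calabi, Complete affine hyperspheres I, *Symposia Mathematica* X (1972), 19–38.

[CO] B.-Y. Chen and K. Ogiue, On totally real submanifolds, *Trans. Amer. Math. Soc.* 193 (1974), 257–266.

[CY] S. Y. Cheng and S.-T. Yau, Differential equations on Riemannian manifolds and their geometric applications, *Comm. Pure Appl. Math.* 28 (1975), 333–354.

[Fox] D. J. F. Fox, Curvature equations coupling symmetric tensors with a metric, arXiv:2105.05514.

[GT] J. Ge and Z. Tang, A proof of the DDVV conjecture and its equality case, *Pacific J. Math.* 237 (2008), 87–95.

[Is] T. Ishihara, Maximal spacelike submanifolds of a pseudo-Riemannian space of constant curvature, *Michigan Math. J.* 35 (1988), 345–352.

[LL] A.-M. Li and J. Li, An intrinsic rigidity theorem for minimal submanifolds in a sphere, *Arch. Math.* 58 (1992), 582–594.

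[Lu] Z. Lu, Normal scalar curvature conjecture and its applications, *J. Funct. Anal.* 261 (2011), 1284–1308.

[Op] B. Opozda, Some inequalities and applications of Simons' type formulas in Riemannian, affine and statistical geometry, arXiv:2105.04676.

[PRS] S. Pigola, M. Rigoli and A. G. Setti, Volume growth, "a priori" estimates, and geometric applications, *Geom. Funct. Anal.* 13 (2003), 1302–1328; announced in arXiv:math/0209384.

[Si] J. Simons, Minimal varieties in Riemannian manifolds, *Ann. of Math.* 88 (1968), 62–105.

[Tak] K. Takegoshi, A volume estimate for strong subharmonicity and maximum principle on complete Riemannian manifolds, *Nagoya Math. J.* 151 (1998), 25–36.

[Tam] A. Tamburelli, Positivity of simplicial volume of convex projective manifolds, arXiv:2611.20237.
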